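\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}

\newcommand{\mca}[1]{{\mathscr{#1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Exact equidistribution of periodic Reeb orbits]
{Exact equidistribution of periodic orbits of $C^\infty$-generic three-dimensional Reeb flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Irie proved that the Liouville measure of a $C^\infty$-generic Reeb flow on a closed three-manifold is a weak limit of convex combinations of periodic orbits. We replace the limit by an equality. Given a finite-dimensional space $V$ of smooth functions, every contact form in an open and dense set has a finite convex combination of periodic orbits whose averages on $V$ are exactly the Liouville averages. Moreover, one residual set of contact forms works for all finite-dimensional spaces of real-analytic functions. As a consequence, generically there are links of periodic orbits, of arbitrarily large length, with bounded discrepancy on $V$. The main step is a rigidity theorem for the periods of Reeb flows without bifurcations. It is proved with linking numbers and does not assume uniform hyperbolicity.
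\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}

Throughout, $Y$ is a closed connected three-manifold with a co-oriented contact structure $\xi$. We write $\Lambda$ for the space of smooth contact forms defining $\xi$ and its co-orientation, with the $C^\infty$-topology. A property is \emph{generic} if it holds on a residual subset of $\Lambda$.

\textbf{Orbits and measures.}
For $\lambda\in\Lambda$, let $R_\lambda$ be the Reeb vector field, $\mca P(\lambda)$ the set of embedded periodic orbits, and $T_\gamma$ the period of $\gamma\in\mca P(\lambda)$. An orbit is \emph{nondegenerate} if its linearized return map does not have the eigenvalue $1$, and \emph{hyperbolic} if this map has no eigenvalue of modulus $1$. The form $\lambda$ is nondegenerate if all periodic orbits and all their iterates are. With $\vol(\lambda):=\int_Y\lambda\wedge d\lambda$, we define invariant probability measures by
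\[
\mu_\lambda(f):=\frac1{\vol(\lambda)}\int_Y f\,\lambda\wedge d\lambda,
\qquad
\mu_\gamma(f):=\frac1{T_\gamma}\int_\gamma f\lambda .
\]

\textbf{Currents.}
A \emph{Reeb current} is a finite sum $C=\sum a_\gamma\gamma$ with $\gamma\in\mca P(\lambda)$ and $a_\gamma\in\R$. It acts on $1$-forms by integration, and it is \emph{positive} if all $a_\gamma\ge0$. Homology is taken with real coefficients. We call $\lambda$ \emph{equidistributed} if there are positive Reeb currents $C_k$ with
\[
\lim_{k\to\infty}C_k(f\lambda)=\int_Yf\,\lambda\wedge d\lambda\qquad(\forall f\in C^\infty(Y)).
\]
This is the same as weak convergence of $C_k$ to $d\lambda$ (\cite[Remark 1.2]{Irie}). We call a positive Reeb current $C$ \emph{exact on} a subspace $V\subset C^\infty(Y)$ if
\[
C(f\lambda)=\int_Yf\,\lambda\wedge d\lambda\qquad(\forall f\in V).
\]

\subsection{Main results}

Irie \cite[Theorem 1.1]{Irie} proved that a generic $\lambda$ is equidistributed. We show that the error of approximation can be removed.

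\begin{thm}\label{main}
Let $V\subset C^\infty(Y)$ be a finite-dimensional subspace which contains the constants. Every $\lambda$ in an open and dense subset of $\Lambda$ has a positive Reeb current, made of at most $\dim V$ orbits, which is exact on $V$.
\end{thm}

For real-analytic test functions, the space $V$ need not be chosen before the contact form.

\begin{thm}\label{analytic}
Fix a real-analytic structure on $Y$. For generic $\lambda\in\Lambda$, the conclusion of Theorem \ref{main} holds for every finite-dimensional space $V$ of real-analytic functions which contains the constants. Moreover, every nonconstant real-analytic function $f$ has orbits $\gamma_\pm\in\mca P(\lambda)$ with
\[
\mu_{\gamma_-}(f)<\mu_\lambda(f)<\mu_{\gamma_+}(f).
\]
\end{thm}

\begin{rem}
Exactness is not a formal consequence of equidistribution, which only places $\mu_\lambda$ in the closure of a convex set. For example, an Anosov Reeb flow is equidistributed. Yet a theorem of Jenkinson \cite{Jen}, applied to the time-one map, gives a \emph{continuous} function $f$ with $\mu_\gamma(f)<\mu_\lambda(f)$ for all $\gamma$. No positive Reeb current integrates both $1$ and $f$ exactly.
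\end{rem}

The first corollary sharpens Theorem 1.1 and Corollary 1.4 of \cite{Irie}. Those statements are recovered by taking $(f_i)$ to be $C^0$-dense and $\omega(L)=o(L)$.

\begin{cor}\label{sequence}
Let $f_1,f_2,\ldots\in C^\infty(Y)$, and let $\omega:\R_{>0}\to\R_{>0}$ be nondecreasing and unbounded. The following hold for generic $\lambda$.
\begin{enumerate}
\item[(i)] There are positive Reeb currents $C_k$ which are exact on the span of $1,f_1,\ldots,f_k$.
\item[(ii)] There is a sequence $(\gamma_n)$ in $\mca P(\lambda)$ such that, for each $i$ and with $L_n:=T_{\gamma_1}+\cdots+T_{\gamma_n}$,
\[
\frac1{L_n}\sum_{m=1}^n\int_{\gamma_m}f_i\lambda=\mu_\lambda(f_i)+O\Big(\frac{\omega(L_n)}{L_n}\Big).
\]
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) is immediate from Theorem \ref{main}. For (ii), write $C_k=\sum_ja_{k,j}\gamma_{k,j}$, and put $\Theta_k:=\sum_jT_{\gamma_{k,j}}$ and $g_i:=f_i-\mu_\lambda(f_i)$. We build the sequence in stages. In stage $k$, let $s$ increase from $0$, and append $\gamma_{k,j}$ whenever $sa_{k,j}$ reaches a positive integer. At any moment, the multiplicities in this stage differ from the coefficients of $sC_k$ by at most $1$. If $i\le k$, then $C_k(g_i\lambda)=0$, so the stage contributes at most $\Theta_k\|g_i\|_{C^0}$ to $|\sum_m\int_{\gamma_m}g_i\lambda|$. We end stage $k$ once the total period $L$ satisfies $\omega(L)\ge\Theta_1+\cdots+\Theta_{k+1}$. This gives the estimate.
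\end{proof}

The second corollary, proved in Section 3.4, needs neither weights nor repetitions.

\begin{cor}\label{link}
Let $V$ be as in Theorem \ref{main}. For generic $\lambda$ there is $K>0$ such that, for every large $L$, there are distinct hyperbolic orbits $\gamma_1,\ldots,\gamma_n\in\mca P(\lambda)$ with $n\le\dim V$ and
\[
\Big|\sum_{i=1}^n\int_{\gamma_i}f\lambda-L\,\mu_\lambda(f)\Big|\le K\|f\|_{C^1}\qquad(\forall f\in V).
\]
One residual set works for all $V$ which consist of real-analytic functions.
\end{cor}

\subsection{Earlier work and a question}

Irie's theorem was modeled on work of Marques, Neves and Song \cite{MNS}. It has since been carried over to area-preserving maps \cite{Pra}, to stable hypersurfaces \cite{CEP} and to geodesic flows on surfaces \cite{LL}; see also the survey \cite{Irie2}. These results assert approximation. For Anosov Reeb flows, exactness follows from the positive Liv\v{s}ic theorem \cite{LT}. We know of no earlier exact statement for generic Reeb flows.

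The strongest statement of this kind would be a positive answer to the following question.

\begin{que}
For generic $\lambda$, does every finite-dimensional space $V\subset C^\infty(Y)$ have a positive Reeb current which is exact on $V$?
\end{que}

We do not answer it. Our proof deforms $\lambda$ in the direction of the test functions for a definite time, and for this we need them to range over a compact subset of $C^\infty(Y)$.

\subsection{Structure of this paper}

We use Irie's theorem as an input. If exactness fails, then some nonconstant $f\in V$ satisfies $\mu_\gamma(f)\le\mu_\lambda(f)$ for all nondegenerate $\gamma$. Near an elliptic orbit, KAM tori turn this inequality into many equalities, and these can be destroyed by a contactomorphism. The harder case is the one in which no elliptic orbit can be created. The flow is then not known to be uniformly hyperbolic, so Liv\v{s}ic theory does not apply. In this case we deform $\lambda$ so that the volume stays constant, no period increases, and some period decreases. We then show that this is impossible (Proposition \ref{rigid}).

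The proof of this last statement starts from the symmetry argument of Croke and Dairbekov \cite{CD}, with linking numbers in place of intersection numbers. Cossarini and Sabourau \cite{CS} have combined that argument with Irie's theorem to compare areas of Finsler surfaces. What we need is the case of equality. We obtain it by a minimization in the spirit of \cite[Lemma 3]{MNS}.

Section 2 collects preliminaries. Section 3 proves the theorems assuming Lemmas \ref{nobif}, \ref{horseshoe} and \ref{tori}. The last two lemmas are proved in Section 4, and the first in Section 5.

\section{Preliminaries}

\subsection{Contact Hamiltonians}

Fix $\lambda$ and write $R=R_\lambda$. For $H\in C^\infty(Y)$, let $X_H$ be the contact vector field with $\lambda(X_H)=H$, and let $\Phi_H^t$ be its flow. The value of $X_H$ at a point depends only on the $1$-jet of $H$ there, and it can be any vector. We have
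\begin{equation}\label{div}
[R,X_H]=X_{RH},\qquad \mu_\lambda(X_Hg)=-2\mu_\lambda(g\,RH)=2\mu_\lambda(H\,Rg).
\end{equation}
In Darboux coordinates, where $\lambda=dz+x\,dy$ and $R=\partial_z$,
\begin{equation}\label{XH}
X_H=(xH_z-H_y)\,\partial_x+H_x\,\partial_y+(H-xH_x)\,\partial_z .
\end{equation}
A contactomorphism $\Phi$ near the identity acts on $\Lambda$ by $\Phi_*\lambda:=(\Phi^{-1})^*\lambda$.

\subsection{Generic properties}

We call $\gamma\in\mca P(\lambda)$ a \emph{twist orbit} if its return map is elliptic, has no resonance of order at most $4$, and has nonzero first Birkhoff invariant. Twist orbits persist under small perturbations.

\begin{lem}\label{twist}
If $\gamma\in\mca P(\lambda)$ is not hyperbolic, then $\lambda$ is a limit of forms for which $\gamma$ is a twist orbit.
\end{lem}

\begin{proof}
Take Darboux coordinates in which a piece of $\gamma$ is the $z$-axis. Near the axis, multiply $\lambda$ by $1+\ep\chi(z)Q(x,y)$, where $\chi$ is a bump function of integral $1$ and $Q$ is a homogeneous polynomial of degree $d\ge2$. The Reeb field of $\lambda/u$ is $X_u$. So by \eqref{XH}, the $(d-1)$-jet of the return map gets composed with that of the time-$\ep$ Hamiltonian flow of $-Q$. With $d=2$ we make $\gamma$ elliptic and nonresonant. Then we choose coordinates in which the linearized return map is a rotation, and take $Q=(x^2+y^2)^2$. This changes the first Birkhoff invariant by a nonzero multiple of $\ep$.
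\end{proof}

Each of the following properties is generic in $\Lambda$.
\begin{enumerate}
\item[(G1)] $\lambda$ is nondegenerate.
\item[(G2)] $\lambda$ is equidistributed (Irie \cite{Irie}).
\item[(G3)] Every hyperbolic periodic orbit has a transverse homoclinic orbit (Colin, Hryniewicz and Rechtman \cite{CHR}).
\item[(G4)] Every $\gamma\in\mca P(\lambda)$ is hyperbolic or a twist orbit.
\end{enumerate}
Property (G4) follows from (G1) and Lemma \ref{twist}, applied to the finitely many orbits below each bound on the period.

We also use KAM theory \cite{Mos,Pos}. Let $q$ be a point of a twist orbit, and take Birkhoff coordinates on a transverse disc at $q$. Every neighborhood of $q$ contains a closed annulus around $q$ with a family of disjoint smooth circles, invariant under the return map, whose union has positive area. In polar coordinates these circles are graphs with a common Lipschitz constant. They sweep out nested invariant tori, which we call a \emph{KAM family}. The open region between two such tori is called a \emph{shell}. Shells, and the open solid tori bounded by the tori, are invariant open sets with boundary of measure zero.

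\subsection{Extremal functions}

We call $f\in C^\infty(Y)$ \emph{extremal} for $\lambda$ if
\[
\mu_\gamma(f)\le\mu_\lambda(f)\quad\text{for every nondegenerate }\gamma\in\mca P(\lambda).
\]
Adding a constant to $f$ does not affect this property. Also, $f$ is extremal for $\Phi_*\lambda$ if and only if $f\circ\Phi$ is extremal for $\lambda$.

For a compact set $\mca K\subset C^\infty(Y)$, let $\mca B(\mca K)$ be the set of all $\lambda$ which have an extremal function in $\mca K$. This set is closed, because nondegenerate orbits persist.

\begin{lem}\label{split}
Let $\lambda$ satisfy {\rm(G1)} and {\rm(G2)}, and let $f$ be extremal for $\lambda$. If $A$ is an invariant open set with $\mu_\lambda(\partial A)=0$, then $\int_Af\,d\mu_\lambda=\mu_\lambda(A)\mu_\lambda(f)$.
\end{lem}

\begin{proof}
We may assume $\mu_\lambda(f)=0$. Let $\nu_k\to\mu_\lambda$ be positive combinations of the measures $\mu_\gamma$. Their restrictions to $A$ and to $Y\setminus A$ are again such combinations, and they converge to the restrictions of $\mu_\lambda$. So the integrals of $f$ over $A$ and over $Y\setminus A$ are both nonpositive. Their sum is zero.
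\end{proof}

\section{Proof of Theorems \ref{main} and \ref{analytic} modulo lemmas}

\subsection{Statements of lemmas}

Let $W\subset Y$ be open. We write $U_W(\lambda)$ for the union of all orbits of $R_\lambda$ which meet $W$; this is an invariant open set. We put
\[
\mca H_W:=\{h\in C^\infty(Y)\mid dh\text{ vanishes to infinite order on }Y\setminus W\}.
\]
An open set $\mca U\subset\Lambda$ is \emph{hyperbolic over $W$} if, for every $\lambda\in\mca U$, all periodic orbits which meet $W$ are hyperbolic. No uniformity is assumed.

\begin{lem}\label{nobif}
Let $\mca U$ be hyperbolic over $W$, and let $\mca K\subset\mca H_W$ be compact and convex with $\mca U\subset\mca B(\mca K)$. Let $\lambda\in\mca U$, and let $Z_1,\ldots,Z_J$ be Reeb currents which are null-homologous in $U_W(\lambda)$ and satisfy $Z_j(\lambda)=0$. Then some $f\in\mca K$ satisfies $Z_j(f\lambda)=0$ for all $j$.
\end{lem}

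The next two lemmas share the following data:
\begin{itemize}
\item a form $\lambda\in\Lambda$, a point $p\in Y$ and a vector $w\in\xi_p$;
\item a compact set $\mca K\subset C^\infty(Y)$ with $df(w)>0$ for all $f\in\mca K$;
\item a $C^\infty$-neighborhood $\mca N$ of the identity in the group of contactomorphisms.
\end{itemize}

\begin{lem}\label{horseshoe}
Suppose that $p\in W$, and that $p$ lies on a hyperbolic orbit with a transverse homoclinic orbit. Then there are $\Phi\in\mca N$ and Reeb currents $Z_1,\ldots,Z_J$ of $\lambda$, null-homologous in $U_W(\lambda)$ and with $Z_j(\lambda)=0$, such that no $f\in\mca K$ satisfies $Z_j((f\circ\Phi)\lambda)=0$ for all $j$.
\end{lem}

\begin{lem}\label{tori}
Suppose that $\lambda$ satisfies {\rm(G1)} and {\rm(G2)}, and that $p$ is a Lebesgue density point of the union of a KAM family. Then $\Phi_*\lambda\notin\mca B(\mca K)$ for some $\Phi\in\mca N$.
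\end{lem}

\subsection{Proof of the theorems assuming Proposition \ref{key}}

For $V$ as in Theorem \ref{main}, let $\mca B_V$ be the set of all $\lambda$ which have a nonconstant extremal function in $V$. It is closed, since it equals $\mca B(S)$, where $S$ is the unit sphere in a complement of the constants in $V$.

\begin{prop}\label{key}
{\rm(i)} The set $\mca B_V$ is nowhere dense.

{\rm(ii)} A generic $\lambda$ has no nonconstant real-analytic extremal function.
\end{prop}

To deduce the theorems we may assume $\dim V\ge2$, since any one orbit will do for $V=\R$. Let $\lambda\notin\mca B_V$, and consider the vectors
\begin{equation}\label{vectors}
(\mu_\gamma-\mu_\lambda)|_V\in(V/\R)^*\qquad(\gamma\in\mca P(\lambda)\text{ nondegenerate}).
\end{equation}
They lie in no closed half-space bounded by a hyperplane through $0$. Hence $0$ is an interior point of their convex hull. By Carath\'eodory's theorem, $\mu_\lambda=\sum_iw_i\mu_{\gamma_i}$ on $V$ for some convex combination with at most $\dim V$ terms. The current $\vol(\lambda)\sum_iw_iT_{\gamma_i}^{-1}\gamma_i$ is then exact on $V$. So (i) implies Theorem \ref{main}, and (ii) implies Theorem \ref{analytic}.

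\subsection{Proof of Proposition \ref{key}}

We argue in four steps.

\textbf{Step 1. Good forms.}
Let $\mca F$ be either $V$ or the space of real-analytic functions. In both cases $\mca F$ is a countable union of compact convex subsets of $C^\infty(Y)$. In the second case we may use the bounds $|\partial^\alpha f|\le n^{|\alpha|+1}\alpha!$ in a finite atlas. Intersect these sets with countably many closed $C^1$-balls. We obtain a countable family of compact convex sets $\mca K\subset\mca F$ such that each $f\in\mca F$ lies in members of arbitrarily small $C^1$-diameter.

Call $\lambda$ \emph{good} if it satisfies (G1)--(G3) and does not lie on the boundary of $\mca B(\mca K)$ for any member $\mca K$. Good forms are generic. They have the following property.
\begin{quote}
$(*)$ Let $f_0\in\mca F$ be extremal for a good form $\lambda$, and let $df_0(w)>0$ for some $w\in\xi_p$. Then there is a compact convex set $\mca K\subset\mca F$ such that $df(w)>0$ for all $f\in\mca K$, and $\lambda$ is an interior point of $\mca B(\mca K)$.
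\end{quote}

We also note that, for any smooth $f$, we have $df=0$ at almost every point of $\{df|_\xi=0\}$. Indeed, let $X_1,X_2$ be a local frame of $\xi$. At a density point of this set, the functions $X_if$ have zero differential, so $[X_1,X_2]f=0$ there.

\textbf{Step 2. The case without bifurcations.}
Suppose that $\mca F\subset\mca H_W$, that $\mca U$ is hyperbolic over $W$, and that $\lambda\in\mca U$ is good. We claim that every extremal $f_0\in\mca F$ is constant.

If not, then $\{df_0|_\xi\ne0\}$ is a nonempty open subset of $W$. By (G2) it contains a point $p$ of a periodic orbit. This orbit is hyperbolic, and by (G3) it has a transverse homoclinic orbit. Take $w$ and $\mca K$ as in $(*)$, and shrink $\mca U$ so that $\mca U\subset\mca B(\mca K)$.

Lemma \ref{horseshoe} gives currents $Z_j$ and a contactomorphism $\Phi$ with $\Phi_*\lambda\in\mca U$. As its proof shows, $\Phi$ can be taken with compact support in $W$, so that $U_W(\Phi_*\lambda)=\Phi(U_W(\lambda))$. Now apply Lemma \ref{nobif} to $\Phi_*\lambda$ and $\Phi_*Z_j$. We get $f\in\mca K$ with $Z_j((f\circ\Phi)\lambda)=0$ for all $j$, which is a contradiction.

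\textbf{Step 3. Proof of (ii).}
Consider the forms which either have a twist orbit or lie in an open set that is hyperbolic over $Y$. They make up an open and dense set, by Lemma \ref{twist}. Let $\lambda$ be a good form in this set, and let $f_0$ be a nonconstant real-analytic extremal function.

The second alternative is excluded by Step 2 with $W=Y$. So $\lambda$ has a KAM family. By analyticity $df_0\ne0$ almost everywhere, and so $df_0|_\xi\ne0$ almost everywhere by Step 1. Choose a density point $p$ of the KAM family at which $df_0|_\xi\neq0$. Then $(*)$ contradicts Lemma \ref{tori}.

\textbf{Step 4. Proof of (i).}
Suppose that (i) fails. Take a counterexample $V$ of least dimension, and a nonempty open set $\mca U\subset\mca B_V$. Let $W$ be the open set of points at which $df$ does not vanish to infinite order for some $f\in V$. Then $V\subset\mca H_W$. By Step 2, $\mca U$ is not hyperbolic over $W$. So some form in $\mca U$ has a nonhyperbolic orbit through a point $q\in W$.

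For a ball $B$, put $V_B:=\{f\in V\mid df=0\text{ on }B\}$. Arbitrarily near $q$ there are balls on which some $f\in V$ has no critical point. Inside such a ball, choose a ball $B$ with $\dim V_B$ maximal. Then
\begin{equation}\label{stable}
V_B\ne V,\qquad V_{B'}=V_B\quad\text{for every ball }B'\subset B.
\end{equation}
If $B$ is close enough to $q$, a small contactomorphism moves $q$ into $B$. By Lemma \ref{twist}, there is then a nonempty open set $\mca U'\subset\mca U$ in which every form has a twist orbit through $B$. We will show that $\mca B_{V_B}$ is dense in $\mca U'$. Since it is closed, this contradicts the minimality of $V$.

Let $\lambda\in\mca U'$ satisfy (G1) and (G2), and put $n:=\dim V$. Choose disjoint shells $A_1,\ldots,A_n$ which meet $B$, and balls $B_j\subset A_j\cap B$.

If $dg\not\equiv0$ on $B_j$, then there are contactomorphisms $\Phi_j$, supported in $B_j$ and arbitrarily close to the identity, with $\mu_\lambda(g\circ\Phi_j)\ne\mu_\lambda(g)$. Indeed, otherwise $\mu_\lambda(g\circ\Phi^s_K\circ\Phi^t_H)$ is constant near $s=t=0$ for all $H,K\in C_c^\infty(B_j)$. Differentiating and using \eqref{div}, we get $Rg=0$ and $RX_Kg=0$ on $B_j$. Hence $X_{RK}g=0$ for all $K$, and so $dg=0$ on $B_j$.

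We now choose $\Phi_1,\ldots,\Phi_n$ in turn, with $\Phi_j$ supported in $B_j$ and close to the identity. Put $N_0:=V$ and
\[
N_j:=\Big\{f\in N_{j-1}\Bigm|\int_{A_j}f\circ\Phi_j\,d\mu_\lambda=0\Big\}.
\]
If $N_{j-1}\not\subset V_B$, then by \eqref{stable} and the previous paragraph we can arrange $N_j\ne N_{j-1}$. So $N_n\subset V_B$.

Let $\Phi:=\Phi_1\circ\cdots\circ\Phi_n$. The form $\Phi_*\lambda$ lies in $\mca U'$, so it has a nonconstant extremal function $f\in V$. Normalize it by $\mu_\lambda(f\circ\Phi)=0$. By Lemma \ref{split}, $f\in N_n\subset V_B$. Thus $\Phi_*\lambda\in\mca B_{V_B}$, as required. \qed

\subsection{Proof of Corollary \ref{link}}

Let $\lambda\notin\mca B_V$ satisfy (G1), (G3) and (G4). In arbitrarily thin shells around a twist orbit $\gamma$, the Poincar\'e--Birkhoff theorem gives periodic orbits. They are nondegenerate, so some of them are hyperbolic. Hence $\mu_\gamma$ is a limit of measures of hyperbolic orbits. Since $0$ is interior to the convex hull of \eqref{vectors}, it is also interior when only hyperbolic orbits are used. So $\mu_\lambda=\sum_{i=1}^nw_i\mu_{\sigma_i}$ on $V$, with distinct hyperbolic orbits $\sigma_i$, positive weights $w_i$, and $n\le\dim V$.

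By (G3) and shadowing \cite{KH}, for every large $m$ there is a hyperbolic orbit $\sigma_i^m\in\mca P(\lambda)$ which runs $m$ times around $\sigma_i$ and once along a fixed homoclinic orbit. The shadowing is exponentially accurate, so
\[
\int_{\sigma_i^m}f\lambda=m\int_{\sigma_i}f\lambda+O(\|f\|_{C^1}).
\]
Take $\gamma_i:=\sigma_i^{m_i}$ with $m_i:=\lfloor w_iL/T_{\sigma_i}\rfloor$. These orbits are distinct for large $L$, because $\mu_{\gamma_i}\to\mu_{\sigma_i}$. \qed

\section{Proof of Lemmas \ref{horseshoe} and \ref{tori}}

Both proofs construct more independent perturbations than a compact subset of $C^\infty(Y)$ can compensate for. The count uses the metric entropy of Kolmogorov and Tikhomirov \cite{KT}.

\begin{lem}\label{count}
Let $\mca K\subset C^\infty(Y)$ be compact and let $a>0$. The following holds for all large $J$. Let $\ell_1,\ldots,\ell_J$ be signed measures of total variation at most $J$, and let $\Phi_1,\ldots,\Phi_J$ be diffeomorphisms with disjoint supports. Suppose that $|\ell_j|(\supp\Phi_i)=0$ for $i\ne j$, and that
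\[
|\ell_j(f\circ\Phi_j)-\ell_j(f)|\ge J^{-a}\qquad(\forall f\in\mca K,\ \forall j).
\]
Then there is $S\subset\{1,\ldots,J\}$ such that, with $\Phi_S:=\prod_{j\in S}\Phi_j$, no $f\in\mca K$ satisfies $\ell_j(f\circ\Phi_S)=0$ for all $j$.
\end{lem}

\begin{proof}
Otherwise, choose such a function $f_S$ for each $S$. Then $\ell_j(f_S)=0$ for $j\notin S$, and $|\ell_j(f_S)|\ge J^{-a}$ for $j\in S$. So the $2^J$ functions $f_S$ have mutual $C^0$-distances at least $\ep:=J^{-a-1}$.

On the other hand, $\mca K$ is bounded in $C^m$ for every $m$. Approximating by Taylor polynomials on a grid of mesh comparable to $\ep^{1/m}$, we see that an $\ep$-separated subset of $\mca K$ has at most $\exp(C_m\ep^{-3/m}\log\ep^{-1})$ elements. For $m>6(a+1)$ and large $J$, this is less than $2^J$.
\end{proof}

For the rest of this section, take Darboux coordinates centered at $p$ with $\partial_x=w$ at $p$. By compactness, $\partial_xf$ has a positive lower bound near $p$, uniformly in $f\in\mca K$. Choose $k$ such that $\mca N$ contains the time-one map of every contact vector field of sufficiently small $C^k$-norm, and put $b:=k+4$. The constants below are uniform in $f\in\mca K$.

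\subsection{Proof of Lemma \ref{horseshoe}}

Let $\Gamma$ be the union of the periodic orbit and its homoclinic orbit. It is a compact subset of $U_W(\lambda)$. Choose a compact neighborhood $N\subset U_W(\lambda)$ of $\Gamma$ which is a manifold with boundary.

By the Birkhoff--Smale theorem \cite{KH}, there are a compact invariant set $\Omega\subset N$ and an arbitrarily small disc $\Sigma\subset\{z=0\}\cap W$ around $p$ with the following properties. The set $\Omega\cap\Sigma$ is a cross-section of $\Omega$ and lies in the interior of $\Sigma$. Its first return map $P$ is Lipschitz, and is conjugate to a subshift of finite type with positive entropy.

Consider the vectors $([\gamma],T_\gamma)\in H_1(N)\oplus\R$ of the periodic orbits in $\Omega$. Fix orbits $\sigma_1,\ldots,\sigma_r\subset\Omega$ whose vectors form a basis of the span.

There are $c_1,c_2>0$ and infinitely many $n$ such that $P^n$ fixes the points of all the $\sigma_i$ on $\Sigma$ and has at least $e^{c_1n}$ fixed points, any two of which are at distance at least $e^{-c_2n}$. The last property holds because $P$ is Lipschitz and expansive. Put
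\[
J:=\lfloor e^{c_1n/2}\rfloor,\qquad \rho:=e^{-c_2n}/4 .
\]
For large $n$, we can choose fixed points $p_1,\ldots,p_J$ of $P^n$ on distinct orbits $\gamma_1,\ldots,\gamma_J$, all different from the $\sigma_i$. The balls $B_j$ of radius $\rho$ around the $p_j$ are disjoint and lie in $W$. Each $B_j$ meets the orbits $\gamma_1,\ldots,\gamma_J,\sigma_1,\ldots,\sigma_r$ only in one vertical segment of $\gamma_j$.

Define $Z_j:=\gamma_j-\sum_ia_{ji}\sigma_i$ by the conditions $[Z_j]=0$ in $H_1(N)$ and $Z_j(\lambda)=0$. Put $\ell_j(f):=Z_j(f\lambda)$. Since $T_{\gamma_j}=O(n)$, the total variation of $\ell_j$ is $O(n)$.

Let $\chi\ge0$ be a bump function in the unit ball with $\chi(0)>0$. Let $y_j$ be the $y$-coordinate of $p_j$, and put
\[
H_j:=-(y-y_j)\,\chi\big((\,\cdot-p_j)/\rho\big),\qquad\Phi_j:=\Phi_{H_j}^{\delta},\qquad\delta:=\rho^b .
\]
By \eqref{XH}, we have $X_{H_j}=\chi((\,\cdot-p_j)/\rho)\,\partial_x$ along $\gamma_j$, and $\|X_{H_j}\|_{C^l}=O(\rho^{-l})$ for each $l$. Hence all the maps $\Phi_S$ lie in $\mca N$ for large $n$, and they have compact support in $W$. By Taylor's formula,
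\[
\ell_j(f\circ\Phi_j)-\ell_j(f)\ge c\,\delta\rho-O(\delta^2)\ge c\rho^{b+1}/2
\]
for some $c>0$. The right side is at least $J^{-a}$, with $a$ independent of $n$. Lemma \ref{count} completes the proof. \qed

\subsection{Proof of Lemma \ref{tori}}

Here we use a second variation, because the first one vanishes when $R_\lambda f=0$.

Choose a bump function $\phi\ne0$ on $\R$, and $\psi\in C_c^\infty(\R)$ whose moments of order at most $b$ vanish. After rescaling $\psi$ we may assume $\int\psi'^2/\int\psi^2>\int\phi'^2/\int\phi^2$. Put $H^0:=\phi(x)\,\psi(y+z)\,\phi(y-z)$. Then $H^0$ is orthogonal to all polynomials of degree at most $b$, and
\[
\int H^0_xH^0_z=0,\qquad \kappa:=\int H^0_yH^0_z>0 .
\]
After a dilation, $H^0$ is supported in the unit ball.

Let $B$ be a small ball around $p$. Suppose that the ball of radius $\rho$ around $q$ is contained in $B$. Put $H:=H^0((\,\cdot-q)/\rho)$ and $F(t):=\int_Y(f\circ\Phi_H^t)\,\lambda\wedge d\lambda$. By \eqref{div} and \eqref{XH},
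\begin{align*}
F'(0)&=2\int Hf_z=O(\rho^{b+4}),\\
F''(0)&=-2\int H_z\,X_Hf=2\rho\,\big(\kappa f_x(p)+O(\diam B)\big),\\
F'''(t)&=O(\rho^{-2}).
\end{align*}
The last bound holds because $X_H^3f=O(\rho^{-5})$ is supported in a ball of radius $\rho$. Fix $B$ so small that $F''(0)\ge c\rho$ for some $c>0$. For small $\rho$ we obtain
\begin{equation}\label{second}
F(\rho^b)-F(0)\ge c\rho^{2b+1}/4,\qquad\|\rho^bX_H\|_{C^k}=O(\rho^{b-k-1}).
\end{equation}

Let $A_0$ be an open invariant solid torus which lies inside all the tori of the family. We may assume that it is disjoint from $B$. In suitable smooth coordinates near $p$, the tori are disjoint graphs with a common Lipschitz constant. By Fubini's theorem, some short segment in $B$, parallel to the axis of the graphs, meets their union in a set of positive length. For every $J$, we can therefore choose $J+1$ tori which cross this segment at mutual distances at least $c'/J$. The $J$ shells $A_j$ between consecutive ones contain balls $B_j\subset B$ of radius $\rho:=c''/J$. Here $c',c''>0$ do not depend on $J$.

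Let $\Phi_j$ be the map $\Phi_H^{\rho^b}$ constructed in $B_j$, and put
\[
\ell_j(g):=\int_{A_j}g\,d\mu_\lambda-\frac{\mu_\lambda(A_j)}{\mu_\lambda(A_0)}\int_{A_0}g\,d\mu_\lambda .
\]
By \eqref{second}, for large $J$ all the maps $\Phi_S$ lie in $\mca N$, and Lemma \ref{count} applies with $a=2b+2$. Let $S$ be the set which it provides. By Lemma \ref{split}, every $\ell_j$ vanishes on the extremal functions of $\lambda$. So $f\circ\Phi_S$ is not extremal for any $f\in\mca K$. \qed

\section{Proof of Lemma \ref{nobif}}

The proof has four steps. Throughout, $\mca U$ is hyperbolic over $W$.

\textbf{Step 1. Continuation of periodic orbits.}
Let $\lambda\in\mca U$ be nondegenerate, and write $\lambda_h:=e^h\lambda$. Choose a convex open neighborhood $\mca O$ of $0$ in $\mca H_W$ such that $\lambda_h\in\mca U$ and $\|h\|_{C^0}\le1$ for all $h\in\mca O$.

The vector fields $R_{\lambda_h}$ and $e^{-h}R_\lambda$ agree to infinite order on $Y\setminus W$. So the orbits which avoid $W$ do not depend on $h$, and neither do the linearized return maps of the periodic ones. Hence $U:=U_W(\lambda_h)$ is independent of $h$, and every $\lambda_h$ is nondegenerate.

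By the implicit function theorem, each periodic orbit continues uniquely to nearby parameters. Stokes' theorem gives
\begin{equation}\label{dT}
\frac{d}{ds}\Big|_{s=0}T_\gamma(h+sf)=\int_{\gamma(h)}f\lambda_h ,
\end{equation}
where $\gamma(h)$ denotes the continuation and $T_\gamma(h)$ its period. So $\log T_\gamma$ is $1$-Lipschitz for the $C^0$-norm, and periods stay bounded along segments in $\mca O$.

By the Arzel\`a--Ascoli theorem, a continued orbit has a limit at each end of its interval of existence. The limit is nondegenerate. It is embedded, because a nondegenerate multiple cover can only be approached by multiple covers. So orbits continue along all segments. Since $\mca O$ is convex, we get bijections
\[
\mca P(\lambda)\to\mca P(\lambda_h),\qquad\gamma\mapsto\gamma(h),
\]
and every finite set of orbits moves by an isotopy.

Using these bijections, we transport a Reeb current $C$ of $\lambda$ to a Reeb current $C(h)$ of $\lambda_h$. Put $\mca A_C(h):=C(h)(\lambda_h)$ and $v(h):=\vol(\lambda_h)$.

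\begin{prop}\label{rigid}
In this setting, suppose that $\lambda_h$ is equidistributed for a dense set of $h\in\mca O$. Let $h_1\in\mca O$ satisfy
\[
v(h_1)=v(0),\qquad T_\gamma(h_1)\le T_\gamma(0)\quad(\forall\gamma\in\mca P(\lambda)).
\]
Then $\mca A_Z(h_1)=\mca A_Z(0)$ for every Reeb current $Z$ which is null-homologous in $U$.
\end{prop}

\textbf{Step 2. Proof of Lemma \ref{nobif} assuming Proposition \ref{rigid}.}
Suppose that the lemma fails. Then the compact convex set $\{(Z_j(f\lambda))_j\mid f\in\mca K\}\subset\R^J$ misses $0$. So some linear combination $Z$ of the $Z_j$ satisfies
\begin{equation}\label{positive}
Z\big((f-\mu_\lambda(f))\lambda\big)>0\qquad(\forall f\in\mca K).
\end{equation}
The orbits of $Z$ are hyperbolic, so $Z$ continues to all nearby forms. Inequality \eqref{positive} persists. So does the property of being null-homologous in $U_W$, since a compact subset of $U_W(\lambda)$ lies in $U_W(\lambda')$ for all $\lambda'$ near $\lambda$.

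We may therefore assume that $\lambda$ is nondegenerate, and that $e^h\lambda$ is equidistributed for all $h$ in a countable dense subset of $\mca H_W$. Indeed, these are countably many generic conditions. We also take $\mca O$ so small that \eqref{positive} holds for $Z(h)$ and $\lambda_h$ whenever $h\in\mca O$.

Put $\tau_\gamma:=\log T_\gamma-\frac12\log v$. By \eqref{dT}, its derivative at $h$ in the direction $f$ is $\mu_{\gamma(h)}(f)-\mu_{\lambda_h}(f)$. Fix a small $\delta>0$. For a finite set $F\subset\mca P(\lambda)$ and $\ep>0$, consider the compact set
\[
E:=\{(t,h)\mid 0\le t\le\delta,\ h\in t\mca K,\ \tau_\gamma(h)\le\tau_\gamma(0)+\ep t\ \ (\forall\gamma\in F)\}.
\]
It contains $(0,0)$. Let $(t,h)\in E$ with $t<\delta$, and let $f\in\mca K$ be extremal for $\lambda_h$. Then $(t+s,h+sf)\in E$ for small $s>0$, because $t\mca K+s\mca K=(t+s)\mca K$. So $E$ contains a point with $t=\delta$.

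Now let $F$ grow and $\ep\to0$. By compactness there is $f_1\in\mca K$ with $\tau_\gamma(\delta f_1)\le\tau_\gamma(0)$ for all $\gamma$. By \eqref{dT} and \eqref{positive}, the function $\mca A_Z/\sqrt v$ increases strictly along the segment from $0$ to $\delta f_1$.

Add a constant to $\delta f_1$ to obtain $h_1$ with $v(h_1)=v(0)$. It lies in $\mca O$ if $\delta$ is small. Then $T_\gamma(h_1)\le T_\gamma(0)$ for all $\gamma$, while $\mca A_Z(h_1)>\mca A_Z(0)$. This contradicts Proposition \ref{rigid}.

\textbf{Step 3. Linking numbers.}
We regard a $1$-current $C$ as a distributional $2$-form through $C(\eta)=\int_Y\eta\wedge C$. Let $C$ and $D$ be null-homologous real combinations of knots, with disjoint supports. Their linking number is $\lk(C,D):=D(\beta)$, where $\beta$ is any primitive of $C$ which is smooth away from $\supp C$. It is symmetric, bilinear and invariant under isotopies.

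To a Reeb current $C=\sum a_\gamma\gamma$ we attach the signed measure $\nu_C:=\sum a_\gamma T_\gamma\mu_\gamma$. We write $C=C^+-C^-$ for the decomposition by the signs of the coefficients.

The next lemma is a uniform version of the action--linking relation of \cite{BHS}. Its proof follows the idea of Contreras and Iturriaga \cite{CI}, that the singularity of the Gauss kernel is mild along a flow. We use the linking form of \cite{Vog}.

\begin{lem}\label{linking}
Let $\alpha\in\Lambda$. Let $C_n$ be null-homologous Reeb currents of $\alpha$ such that $\nu_{C_n^+}\to\alpha\wedge d\alpha$ and $\nu_{C_n^-}\to0$ weakly. Then there are $\ep_n\to0$ such that
\[
|\lk(C_n,D)-D(\alpha)|\le\ep_n|\nu_D|(Y)
\]
for every null-homologous Reeb current $D$ of $\alpha$ which is disjoint from $C_n$.
\end{lem}

\begin{proof}
Fix a Riemannian metric, with distance $d$, and let $G$ be the Green operator of the Hodge Laplacian. Put $\beta_n:=d^*GC_n$ and $\beta:=d^*G\,d\alpha$. Then $\lk(C_n,D)=D(\beta_n)$. Also $D(\beta)=D(\alpha)$, because $\beta-\alpha$ is closed. Writing $R:=R_\alpha$, it suffices to show that $\beta_n(R)-\beta(R)\to0$ uniformly on the complement of $\supp C_n$.

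We have $\beta_n(R)(x)=\int k(x,y)\,d\nu_{C_n}(y)$ for a kernel $k$ which is smooth off the diagonal. The same formula, with the measure $\alpha\wedge d\alpha$, gives $\beta(R)$. Let $\Pi$ denote parallel transport from $y$ to $x$. By Hadamard's parametrix construction, the kernel of $G$ near the diagonal is $\Theta/(4\pi d)$ plus a smooth kernel, where $\Theta$ is smooth and $\Theta=\Pi+O(d^2)$. Hence
\[
k(x,y)=\pm\frac{\det\big(R_x,\ \Pi R_y,\ \exp_x^{-1}y\big)}{4\pi\,d(x,y)^3}+O(1).
\]
Let $y$ be the time-$t$ image of a point on a small transverse disc at $x$, at distance $\rho>0$ from $x$. Then $d(x,y)$ is comparable to $\rho+|t|$, and
\[
\Pi R_y=R_x+O(d(x,y)),\qquad \exp_x^{-1}y=tR_x+O(\rho+t^2).
\]
So $|k(x,y)|\le K\big(1+\rho/(\rho^2+t^2)\big)$ for a constant $K$. The integral of this bound in $t$ is bounded independently of $\rho$.

In a flow box, an invariant measure is the product of $dt$ with a transverse measure. Let $\nu$ be a positive invariant measure which does not charge the orbit of $x$. For small $r$ we obtain
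\[
\int_{B(x,r)}|k(x,y)|\,d\nu(y)\le K'\,\nu(B(x,K'r))/r ,
\]
with $K'$ independent of $x$, $r$ and $\nu$. For $\nu=\alpha\wedge d\alpha$ the right side is $O(r^2)$. By weak convergence, the same bound holds for $\nu=|\nu_{C_n}|$ when $n$ is large, uniformly in $x$. The part of $k$ away from the diagonal, cut off continuously, is uniformly continuous. So its integrals converge uniformly in $x$. Letting $r\to0$ proves the lemma.
\end{proof}

\textbf{Step 4. Proof of Proposition \ref{rigid}.}
By Step 1, the number $\lk(C(h),D(h))$ does not depend on $h$, and we denote it by $\lk(C,D)$. Put $\|C\|:=\sum|a_\gamma|T_\gamma(0)$ and $M:=e^3v(0)+1$. We call a null-homologous Reeb current $C$ an \emph{$\ep$-model of $h\in\mca O$} if
\[
\|C\|\le M,\qquad\|C^-\|\le\ep,\qquad|\mca A_C(h)-v(h)|\le\ep,
\]
and if, for every null-homologous Reeb current $D$ disjoint from $C$,
\begin{equation}\label{model}
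|\lk(C,D)-\mca A_D(h)|\le\ep\|D\|.
\end{equation}

\emph{Every $h\in\mca O$ has $\ep$-models which avoid any given finite set $F$ of orbits.}
Suppose first that $\lambda_h$ is equidistributed, and take positive Reeb currents converging to $d\lambda_h$. Their mass on $F$ tends to zero, so we may delete the orbits of $F$. Their homology classes tend to zero and lie in the span of the classes of the orbits outside $F$. Fix finitely many such orbits whose classes form a basis of this span. Subtracting combinations of them, with coefficients tending to zero, makes the currents null-homologous. Now Lemma \ref{linking} gives the claim. The case of general $h$ follows by density, since $v$ is continuous and the functions $\log T_\gamma$ are $1$-Lipschitz.

\emph{A function with an approximate minimum at $h_1$.}
Let $C_n^0$ and $C_n^1$ be $\frac1n$-models of $0$ and of $h_1$, both disjoint from $Z$. By \eqref{model},
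\begin{equation}\label{limit}
\lim_{n\to\infty}\lk(Z,C_n^0-C_n^1)=\mca A_Z(0)-\mca A_Z(h_1).
\end{equation}
We will show that this limit is zero. Put $g_n:=\mca A_{C_n^0}-\mca A_{C_n^1}$.

For $h\in\mca O$, let $C$ be a $\frac1n$-model of $h$ which is disjoint from $C_n^0$ and $C_n^1$. Estimating $\lk(C,C_n^i)=\lk(C_n^i,C)$ in two ways by \eqref{model}, we get
\[
|\mca A_{C_n^0}(h)-\mca A_C(0)|\le\frac{2M}n,\qquad
|\mca A_{C_n^1}(h)-\mca A_C(h_1)|\le\frac{2M}n .
\]
The inequality between the periods gives $\mca A_C(0)-\mca A_C(h_1)\ge-\frac1n$. In the same way $\mca A_{C_n^0}(h_1)\le\mca A_{C_n^0}(0)+\frac1n$. Together with $v(h_1)=v(0)$, this shows that
\begin{equation}\label{min}
\inf_{\mca O}g_n\ge-\frac{4M+1}n,\qquad g_n(h_1)\le\frac3n .
\end{equation}

\emph{The two models have the same limit on $U$.}
Let $(\psi_j)$ be a $C^0$-dense sequence in $C_c^\infty(W)\subset\mca H_W$. For fixed $N$, minimize
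\[
s\mapsto g_n\Big(h_1+\sum_{j\le N}s_j\psi_j\Big)+|s|^2
\]
over a small closed ball around $0$ in $\R^N$. By \eqref{min}, the minimizer tends to $0$ as $n\to\infty$. So it is eventually an interior point, and the gradient of the first term at the minimizer tends to $0$.

We now use \eqref{dT} and a diagonal argument in $N$. Along a subsequence we find $h_n'\to h_1$ in $\mca O$ such that the signed measures $\nu_n^i$ of the currents $C_n^i(h_n')$ satisfy
\[
\lim_{n\to\infty}(\nu_n^0-\nu_n^1)(\psi_j)=0\qquad(\forall j).
\]
These measures have bounded mass, and their negative parts tend to zero. So we may assume $\nu_n^i\to\nu^i$, where $\nu^0$ and $\nu^1$ are positive measures, invariant under $R:=R_{\lambda_{h_1}}$. They agree on $W$. By invariance they agree on $U$.

\emph{They have the same linking with $Z$.}
Some care is needed here, because $\nu^i$ may charge the link $L:=\supp Z(h_1)$. As in \cite{CDHR}, we use rotation numbers along $L$. Let $\hat Y$ be obtained from $Y$ by blowing up each component of $L$ to its torus of normal rays.

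There is a primitive $\beta$ of $Z(h_1)$ which has compact support in $U$ and extends to a smooth closed $1$-form on $\hat Y$. To construct it, cut off suitable multiples of the angular forms around the components of $L$. The differential of their sum differs from $Z(h_1)$ by a smooth closed $2$-form. The class of this form in $H^2_c(U)$ is Poincar\'e dual to $\pm[Z(h_1)]=0$, so it has a smooth primitive with compact support in $U$.

Choose diffeomorphisms $\Theta_n\to\mathrm{id}$ in $C^\infty$ which carry $Z(h_1)$ to $Z(h_n')$. The vector fields $X_n:=\Theta_n^*R_{\lambda_{h_n'}}$ are tangent to $L$ and converge to $R$. So they lift to vector fields $\hat X_n\to\hat R$ on $\hat Y$. The measures $\Theta_n^*\nu_n^i$ are supported in $Y\setminus L\subset\hat Y$. Along a subsequence they converge on $\hat Y$ to positive $\hat R$-invariant measures $\hat\nu^i$, which project to $\nu^i$. Therefore
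\[
\lk(Z,C_n^0-C_n^1)=\int_{\hat Y}\beta(\hat X_n)\,d\big(\Theta_n^*(\nu_n^0-\nu_n^1)\big)\longrightarrow\int_{\hat Y}\beta(\hat R)\,d(\hat\nu^0-\hat\nu^1).
\]

The form $\beta$ vanishes outside $U$, and $\hat\nu^0=\hat\nu^1$ on $U\setminus L$. So only the boundary tori can contribute. Each of them has the same mass for $\hat\nu^0$ and for $\hat\nu^1$. On each torus, the flow of $\hat R$ is a suspension of a circle diffeomorphism, which has a single rotation number. As $\beta$ is closed, the integral of $\beta(\hat R)$ against an invariant measure on the torus depends only on the mass of the measure. Hence the limit is zero, and \eqref{limit} gives $\mca A_Z(h_1)=\mca A_Z(0)$. \qed

\end{document}
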